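\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}^{2,d}}

\title{Stochastic Quadratic BSDE With Two RCLL Obstacles:\\
A Short Proof by Perron's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Essaky, Hassani and Ouknine: a
generalized backward stochastic differential equation with two right
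continuous left limited reflecting barriers (GRBSDE for short), whose
coefficient is continuous with stochastic quadratic growth, has a maximal
and a minimal solution, with no $P$-integrability assumption on the data.
The maximal solution is obtained as the greatest subsolution. No
approximating equation is solved, and no earlier existence or comparison
theorem for BSDEs is used.
\end{abstract}

\noindent\textbf{Key Words:} Backward stochastic differential equation;
reflecting barriers; stochastic quadratic growth; Perron's method.
\medskip

\noindent\textbf{AMS Classification:} 60H10, 60H20.

\section{Introduction}

Let $(B_t)_{t\le T}$ be a $d$-dimensional Brownian motion on a complete
probability space $(\Omega,\F,P)$, and let $(\F_t)_{t\le T}$ be its
augmented filtration.

BSDEs with two reflecting barriers go back to Cvitani\'c and Karatzas
\cite{CK}. One looks for a process $Y$ which follows a backward equation
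and is kept between two obstacles $L\le U$ by two nondecreasing processes
$K^+$ and $K^-$, each acting only when $Y$ touches the corresponding
obstacle. For Lipschitz coefficients and square integrable data, barriers
which are only right continuous with left limits (\textit{rcll} for short)
were treated by Lepeltier and Xu \cite{LX} and by Hamad\`ene, Hassani and
Ouknine \cite{HHO}. For continuous barriers, Essaky and Hassani \cite{EH1}
allowed a continuous coefficient with stochastic quadratic growth and
removed all $P$-integrability conditions.

Essaky, Hassani and Ouknine \cite{EHO} extended this last result to
\textit{rcll} barriers and to equations containing a jump term
$\sum h(s,Y_{s-},Y_s)$. Their proof first transforms the equation by an
exponential change with a random exponent. Starting from the existence
theorem of \cite{LX,HHO}, it then solves four successive classes of
equations, by truncation, Picard iteration, concatenation and
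sup-convolution. It relies on a comparison theorem and on the strong
convergence of the approximating martingale parts. The later extension to
predictable obstacles \cite{EHR} is deduced from their theorem, of which
we know no other proof.

In this paper we prove the same theorem directly. A subsolution is a
semimartingale between the barriers which satisfies the equation as an
inequality wherever it is strictly above $L$. The proof has four steps.
\begin{enumerate}
\item The maximum of two subsolutions is a subsolution, by Tanaka's
formula.
\item An increasing sequence of subsolutions has a limit which is a
subsolution. This reduces to monotone convergence of bounded
submartingales; the integrands $Z^n$ are never shown to converge.
\item The greatest subsolution is a solution. Otherwise it could be raised
by a small perturbation, given explicitly by the logarithm of a
conditional expectation.
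\item A subsolution exists. Indeed, a semimartingale $S$ between $L$ and
$U$ is trivially a supersolution for the barriers $(L,S)$, so the mirror
image of steps 1--3 gives a solution for $(L,S)$. This is a subsolution
for $(L,U)$.
\end{enumerate}

The scheme of steps 1--3 is Perron's method, in the form given by Ishii
\cite{Is}. Bayraktar and S\^{\i}rbu \cite{BS} and Ren \cite{Ren} used
probabilistic versions of it to construct viscosity solutions, of double
obstacle problems and of path dependent PDEs respectively. For BSDEs, the
closest works are those on minimal supersolutions by Peng \cite{Pe},
Drapeau, Heyne and Kupper \cite{DHK} and Heyne, Kupper and Mainberger
\cite{HKM}; as in the last two, we take an essential extremum and
regularize it from the right. Removing a quadratic term by an exponential
is the device of Kobylanski \cite{Ko}, and we use it in the submartingale
form of Barrieu and El Karoui \cite{BEK}, where logarithms of conditional
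exponential moments also play a central role. In step 2 we test the
sequence against its own limit, in the spirit of Minty \cite{Mi}. The
Tanaka argument of Lemma \ref{contact} is the one used in the appendix of
\cite{EHO} to compare reflecting processes. Step 4 is related to the
domination arguments of \cite{EH2,Ba}.

The paper is organized as follows. Section 2 contains the assumptions and
the main result. In Section 3 we rewrite the equation as a pair of
inequalities and carry out step 4. Steps 1--3 occupy Section 4. Section 5
derives a comparison theorem for maximal solutions, which is not needed
for existence. The appendix contains the monotone limit theorem used in
step 2.

\section{Statements and main result for GRBSDE}

\subsection{Notations}

\begin{itemize}
\item $\cD$ is the set of real predictable \textit{rcll} processes, and
$\Delta_tX=X_t-X_{t-}$.
\item $\cK$ is the set of nondecreasing $K\in\cD$ with $K_0=0$.
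\item $\cL$ is the set of $\R^d$-valued predictable $Z$ with
$\int_0^T|Z_s|^2ds<\infty$ a.s.
\item $\cS$ is the set of real semimartingales on $[0,T]$.
\item For $V,V'\in\cK-\cK$ and a random set $\Gamma$, ``$dV\le dV'$ on
$\Gamma$'' means that, for almost every $\omega$, the inequality holds
between the restrictions of the two signed measures on $]0,T]$ to the
section $\Gamma(\omega)$.
\item For $K,K'\in\cK$, $dK\perp dK'$ means that $dK$ and $dK'$ are a.s.
carried by two disjoint predictable sets.
\end{itemize}

We use It\^o's formula, essential suprema, Doob's regularization theorem,
the optional section theorem, and the following classical facts (see
\cite{DM,JS,Pr,RY}).

\medskip\noindent\textbf{(F.1)} In the Brownian filtration, every local
martingale is a constant plus a stochastic integral with respect to $B$,
hence is continuous. Every adapted \textit{rcll} process is predictable
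and locally bounded. Thus each $X\in\cS$ has a unique decomposition
\[
X=X_0+V^X+\int_0^\cdot Z^X_s\,dB_s,\qquad V^X\in\cK-\cK,\quad Z^X\in\cL .
\]
By the Doob--Meyer theorem, $X$ is a local submartingale if and only if
$V^X\in\cK$. In particular, a local submartingale of finite variation is
nondecreasing.

\medskip\noindent\textbf{(F.2)} (Tanaka--Meyer formula.) If $X\in\cS$,
then $X^+\in\cS$ and $X^+-\int_0^\cdot1_{\{X_->0\}}dX$ is nondecreasing.
That is,
\[
Z^{X^+}=1_{\{X_->0\}}Z^X,\qquad dV^{X^+}\ge1_{\{X_->0\}}dV^X .
\]

\noindent\textbf{(F.3)} (Jordan--Hahn decomposition.) Each $V\in\cK-\cK$
is in a unique way a difference $K-K'$ with $K,K'\in\cK$ and
$dK\perp dK'$. The processes $K$ and $K'$ are the pathwise positive and
negative variations of $V$.

\subsection{Definitions}

The data are the following.
\begin{itemize}
\item An $\F_T$-measurable real random variable $\xi$.
\item Two barriers $L\le U$ in $\cD$. As in \cite{EHO}, and without loss
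of generality, $L_T=U_T=\xi$.
\item A continuous process $A\in\cK$.
\item Three real random functions $f(t,y,z)$, $g(t,y)$ and $h(t,x,y)$,
where $x,y\in\R$ and $z\in\R^d$.
\end{itemize}

\begin{definition}
A solution of the GRBSDE is a quadruple $(Y,Z,K^+,K^-)$ such that, a.s.,
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
(i)&\displaystyle Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg(s,Y_s)dA_s
+\sum_{t<s\le T}h(s,Y_{s-},Y_s)\\
&\displaystyle\qquad\quad+\int_t^TdK^+_s-\int_t^TdK^-_s-\int_t^TZ_sdB_s,
\quad t\le T,\\[2mm]
(ii)&L_t\le Y_t\le U_t,\quad t<T,\\[1mm]
(iii)&\displaystyle\int_0^T(Y_{t-}-L_{t-})dK^+_t
=\int_0^T(U_{t-}-Y_{t-})dK^-_t=0,\\[3mm]
(iv)&Y\in\cD,\quad Z\in\cL,\quad K^+,K^-\in\cK,\\[1mm]
(v)&dK^+\perp dK^-.
\end{array}\right.
\end{equation}
It is maximal (resp.\ minimal) if every solution $(Y',Z',K'^+,K'^-)$
satisfies $Y'\le Y$ (resp.\ $Y'\ge Y$).
\end{definition}

\subsection{Assumptions and remarks}\label{assumptions}

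The assumptions of \cite{EHO} bear on the truncated coefficients
\[
f(t,L_t\vee y\wedge U_t,z),\qquad g(t,L_t\vee y\wedge U_t),\qquad
h(t,L_{t-}\vee x\wedge U_{t-},L_t\vee y\wedge U_t).
\]
Truncation does not change the solutions of (\ref{eq}), so \emph{from now
on $f,g,h$ denote these truncated functions}. They are predictable for
each fixed $(x,y,z)$ (see Remark \ref{rem}), and satisfy the following.

\medskip\noindent\textbf{(A.1)} There are $C\in\cD$ and $\eta\ge0$ with
$\int_0^T\eta_sds<\infty$ a.s.\ such that, $dt\,dP$-a.e., $f(t,\cdot,\cdot)$
is continuous and $|f(t,y,z)|\le\eta_t+C_t|z|^2$ for all $(y,z)$.

\medskip\noindent\textbf{(A.2)} There is $\beta\ge0$ with
$\int_0^T\beta_sdA_s<\infty$ a.s.\ such that, $dA_t\,dP$-a.e.,
$g(t,\cdot)$ is continuous and $|g(t,y)|\le\beta_t$ for all $y$.

\medskip\noindent\textbf{(A.3)} There is $l\ge0$ with
$\sum_{0<s\le T}l_s<\infty$ a.s.\ such that, a.s., for all $t\in\,]0,T]$:
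$|h(t,x,y)|\le l_t$ for all $(x,y)$; $x\mapsto h(t,x,y)$ is continuous for
each $y$; and $y\mapsto y+h(t,x,y)$ is continuous and nondecreasing for
each $x$.

\medskip\noindent\textbf{(A.4)} There is $S\in\cS$ with $L\le S\le U$.

\begin{remark}\label{rem}
\begin{enumerate}
\item The function $H(x,y)=y+h(t,x,y)$, and hence $h(t,\cdot,\cdot)$, is
jointly continuous. Indeed, if $(x_n,y_n)\to(x,y)$ and $\varepsilon>0$,
then $H(x_n,y-\varepsilon)\le H(x_n,y_n)\le H(x_n,y+\varepsilon)$ for
large $n$; let $n\to\infty$, then $\varepsilon\to0$.
\item By continuity, suprema over the arguments of $f,g,h$ can be taken
over rational points, and so define predictable processes. We may
therefore take $C\ge0$ and $\eta,\beta,l$ predictable, replacing the last
three by the smallest admissible bounds.
\item The measurability of $h$ is worded in \cite{EHO} only for each fixed
$t$. Measurability in $(t,\omega)$ is used there implicitly, since
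$\{l>0\}$ is exhausted by stopping times at which $h$ is evaluated, and it
is explicit in \cite{EHR}. The fixed-time wording alone would not suffice.
Let $\theta$ be the time of the maximum of the first coordinate of $B$; it
coincides with any given stopping time with probability zero. Take
$h=l=1_{\{t=\theta\}}$ and $f=g=0$. Then $h$ vanishes a.s.\ for each fixed
$t$. But no process in $\cD$ jumps at $\theta$, so (\ref{eq})$(i)$ cannot
hold.
\end{enumerate}
\end{remark}

\subsection{The main result}

\begin{theorem}[{\cite[Theorem 2.1]{EHO}}]\label{main}
Under \textup{(A.1)--(A.4)}, the GRBSDE \textup{(\ref{eq})} has a maximal
solution and a minimal solution.
\end{theorem}

\section{An equivalent form of GRBSDE (\ref{eq})}

In Sections 3 and 4 we fix coefficients $f,g,h$ satisfying (A.1)--(A.3)
for all real arguments. These conditions no longer mention the barriers.
We may thus change the barriers and keep the coefficients, without
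truncating again.

\subsection{Subsolutions and supersolutions}

For $Y\in\cS$, define two processes in $\cK-\cK$ by
\[
\Phi^Y_t=\int_0^tf(s,Y_s,Z^Y_s)ds+\int_0^tg(s,Y_s)dA_s
+\sum_{0<s\le t}h(s,Y_{s-},Y_s),\qquad N^Y=V^Y+\Phi^Y .
\]
Since martingales and $A$ are continuous,
\begin{equation}\label{jump}
\Delta_tN^Y=Y_t+h(t,Y_{t-},Y_t)-Y_{t-}.
\end{equation}

\begin{definition}
Let $Y\in\cS$ satisfy $L\le Y\le U$. We call $Y$ a subsolution if
$dN^Y\ge0$ on $\{Y_->L_-\}$, and a supersolution if $dN^Y\le0$ on
$\{Y_-<U_-\}$.
\end{definition}

\begin{lemma}\label{equiv}
A process $Y$ is the first component of a solution of \textup{(\ref{eq})}
if and only if it is both a subsolution and a supersolution.
\end{lemma}

\begin{proof}
Equation $(i)$ says that $Y\in\cS$, $Y_T=\xi$, $Z=Z^Y$ and $N^Y=K^--K^+$.
By (F.3), condition $(v)$ says that $K^-$ and $K^+$ are the positive and
negative variations of $N^Y$. Given $(ii)$, condition $(iii)$ then says
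that the negative variation does not charge $\{Y_->L_-\}$ and the positive
variation does not charge $\{Y_-<U_-\}$. Finally, $L\le Y\le U$ on $[0,T]$
contains both $(ii)$ and $Y_T=\xi$.
\end{proof}

Accordingly, we also call $Y$ itself a solution.

\subsection{Reduction of Theorem \ref{main}}

\begin{theorem}\label{perron}
Assume \textup{(A.1)--(A.3)}, and let $L\le U$ be any barriers in $\cD$
with $L_T=U_T=\xi$.
\begin{enumerate}
\item If there is a subsolution, then there is a greatest subsolution, and
it is a solution.
\item If there is a supersolution, then there is a least supersolution,
and it is a solution.
\end{enumerate}
\end{theorem}

The two assertions are equivalent. Indeed, the coefficients $-f(t,-y,-z)$,
$-g(t,-y)$ and $-h(t,-x,-y)$ satisfy (A.1)--(A.3). For these coefficients
and the barriers $(-U,-L)$, the process $-Y$ is a subsolution (resp.\
supersolution) exactly when $Y$ is a supersolution (resp.\ subsolution) of
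the original problem.

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{perron}]
For the barriers $(L,S)$, the process $S$ is a supersolution, because the
set $\{S_-<S_-\}$ is empty. Assertion 2 gives a solution $Y^0$ for these
barriers. It satisfies $L\le Y^0\le S\le U$ and $dN^{Y^0}\ge0$ on
$\{Y^0_->L_-\}$, so it is a subsolution for $(L,U)$. By assertion 1, the
greatest subsolution for $(L,U)$ exists and is a solution. It is maximal,
since every solution is a subsolution. The minimal solution is obtained by
symmetry.
\end{proof}

\section{Proof of Theorem \ref{perron}}

We prove assertion 1. Throughout, $k$ denotes a positive integer.

\subsection{Two preliminary lemmas}

\begin{lemma}\label{contact}
If $X,Y\in\cS$ and $X\le Y$, then $dN^X\le dN^Y$ on $\{X_-=Y_-\}$.
\end{lemma}

\begin{proof}
Apply (F.2) to $Y-X=(Y-X)^+$. On $\{X_-=Y_-\}$ we get $Z^X=Z^Y$ $dt$-a.e.\
and $dV^X\le dV^Y$. On this set we also have $X=Y$, except at countably
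many times, which $dt$ and $dA$ do not charge. So the terms in $f$ and $g$
coincide there, and the inequality holds for the continuous parts. For the
jumps it follows from (\ref{jump}) and the monotonicity in (A.3).
\end{proof}

\begin{corollary}\label{paste}
Let $Y$ be a subsolution and let $W\in\cS$ satisfy $Y\le W\le U$. If
$dN^W\ge0$ on $\{W_->Y_-\}$, then $W$ is a subsolution. In particular, the
maximum of two subsolutions is a subsolution.
\end{corollary}

\begin{proof}
On $\{W_-=Y_->L_-\}$, Lemma \ref{contact} gives $dN^W\ge dN^Y\ge0$. This
proves the first claim. Let now $W=Y\vee Y'$, with $Y'$ a subsolution. On
$\{W_->Y_-\}$ we have $W_-=Y'_->L_-$, hence $dN^W\ge dN^{Y'}\ge0$.
\end{proof}

The next lemma says that a small perturbation changes the drift by a
quadratic term and a small error.

\begin{lemma}\label{modulus}
Let $Y\in\cS$. There are $R,R^1,R^2,\ldots$ in $\cK$, with $R^k_T\to0$
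a.s., such that for every $k$ and every $X\in\cS$,
\[
|d\Phi^{Y+X}-d\Phi^Y|\le(k\vee2C)|Z^X|^2dt+dR^k
+1_{\{|X_-|\vee|X|>1/k\}}\,dR .
\]
\end{lemma}

\begin{proof}
Write $Z=Z^Y$. By (A.1), for all $a\in\R$ and $z\in\R^d$,
\begin{equation}\label{growth}
|f(s,Y_s+a,Z_s+z)-f(s,Y_s,Z_s)|\le2\eta_s+3C_s|Z_s|^2+2C_s|z|^2 .
\end{equation}
With suprema over $|a|,|b|\le1/k$ and $z\in\R^d$, set
\begin{align*}
R_t={}&\int_0^t(2\eta_s+3C_s|Z_s|^2)ds+\int_0^t2\beta_sdA_s
+\sum_{0<s\le t}2l_s,\\
R^k_t={}&\int_0^t\sup_{a,z}\Big(|f(s,Y_s+a,Z_s+z)-f(s,Y_s,Z_s)|
-(k\vee2C_s)|z|^2\Big)ds\\
&+\int_0^t\sup_a|g(s,Y_s+a)-g(s,Y_s)|\,dA_s\\
&+\sum_{0<s\le t}\sup_{a,b}|h(s,Y_{s-}+a,Y_s+b)-h(s,Y_{s-},Y_s)| .
\end{align*}
The required inequality follows from the definition of $R^k$ where
$|X_-|\vee|X|\le1/k$, and from (\ref{growth}), (A.2) and (A.3) elsewhere.

The three suprema are nonnegative and bounded by the corresponding terms
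in $R$. They tend to $0$ by continuity: in the first one, for $k>2C_s$,
only those $z$ with $(k-2C_s)|z|^2\le2\eta_s+3C_s|Z_s|^2$ matter.
Dominated convergence, path by path, gives $R^k_T\to0$.
\end{proof}

\subsection{Existence of the greatest subsolution}

We shall apply Theorem \ref{limit} of the appendix twice: first to obtain
a limit, then to identify it.

\begin{proposition}\label{closure}
For every nondecreasing sequence $(Y^n)_{n\ge1}$ of subsolutions, there is
a subsolution $Y$ such that $Y\ge Y^n$ for all $n$.
\end{proposition}

\begin{proof}
Let $K$ be the negative variation of $N^{Y^1}$. On $\{Y^n_-=L_-\}$ we have
$Y^1_-=Y^n_-$, so $dN^{Y^n}\ge dN^{Y^1}\ge-dK$ there, by Lemma
\ref{contact}. Hence
\begin{equation}\label{K}
dN^{Y^n}\ge-1_{\{Y^n_-=L_-\}}\,dK .
\end{equation}

\noindent\textit{1. The limit.} Set
$G_t=K_t+\int_0^t\eta_sds+\int_0^t\beta_sdA_s+\sum_{0<s\le t}l_s$. By
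(\ref{K}) and the growth conditions, $dV^{Y^n}+dG\ge-C|Z^{Y^n}|^2dt$. So
Theorem \ref{limit} applies to $(Y^n+G)$, with $c=|L|+|U|+G+C$. Subtracting
$G$ from the limit and setting the terminal value equal to $\xi$, we obtain
$Y\in\cS$ such that, a.s.,
\[
Y_T=\xi\qquad\text{and}\qquad Y^n_{t-}\uparrow Y_{t-}
\quad\text{for all }t\in\,]0,T].
\]
Taking right limits in $Y^n_-\le Y_-\le U_-$ gives $Y^n\le Y\le U$.

\medskip\noindent\textit{2. The inequality outside a countable set.} Let
$R,R^k$ be associated with $Y$ by Lemma \ref{modulus}, and put
$X^n=Y^n-Y\le0$. Fix $k$ and $m$, and define
\[
H=N^Y+R^k+\int_0^\cdot1_{\{|X^m_-|\vee|X^m|>1/k\}}\,dR
+\int_0^\cdot1_{\{Y^m_-=L_-\}}\,dK .
\]
Both indicators are nonincreasing in $m$. Thus, for $n\ge m$, (\ref{K})
and Lemma \ref{modulus} give
\[
dV^{X^n}=dN^{Y^n}-dN^Y-(d\Phi^{Y^n}-d\Phi^Y)
\ge-dH-(k\vee2C)|Z^{X^n}|^2dt .
\]
So Theorem \ref{limit} applies to $(X^n+H)_{n\ge m}$, with
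$c=k+2C+U-L+|H|$. The left limits of this sequence increase to those of
$H$, which has finite variation. Therefore $dH\ge0$ on $]0,T[$.

Let $\Lambda$ be the countable random set formed by $T$ and the jump times
of $Y$ and of all the $Y^n$. At each point of
$\{Y_->L_-\}\setminus\Lambda$, both indicators vanish for large $m$.
Letting $m\to\infty$ gives $dN^Y\ge-dR^k$ on this set. Letting
$k\to\infty$ then gives $dN^Y\ge0$ on it.

\medskip\noindent\textit{3. The jumps.} Let $t\in\,]0,T]$ satisfy
$Y_{t-}>L_{t-}$. For large $n$ we have $Y^n_{t-}>L_{t-}$, so (\ref{jump})
and (A.3) yield
\[
Y^n_{t-}\le Y^n_t+h(t,Y^n_{t-},Y^n_t)\le Y_t+h(t,Y^n_{t-},Y_t).
\]
In the limit, $\Delta_tN^Y\ge0$. This covers the points of $\Lambda$, and
$Y$ is a subsolution.
\end{proof}

Suppose now that a subsolution exists. For each rational $q\in[0,T[$, the
essential supremum of $Y'_q$ over all subsolutions $Y'$ is the supremum
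over a countable subfamily. Enumerate the union of these subfamilies and
take successive maxima. By Corollary \ref{paste} this gives a
nondecreasing sequence of subsolutions, which Proposition \ref{closure}
bounds by a subsolution $Y$. Any subsolution $Y'$ then satisfies $Y'\le Y$
at rational times and at $T$, hence everywhere by right continuity. So $Y$
is the greatest subsolution.

\subsection{The greatest subsolution is a solution}

By Lemma \ref{equiv}, the next proposition completes the proof of Theorem
\ref{perron}.

\begin{proposition}\label{bump}
The greatest subsolution $Y$ is a supersolution.
\end{proposition}

\begin{proof}
Let $R^k$ be associated with $Y$ by Lemma \ref{modulus}. Fix $k$ and a
rational $r\in[0,T[$, and define the stopping time
\[
\sigma=\inf\{t\ge r:\ U_t-Y_t<1/k\ \text{ or }\ 2C_t>k\}.
\]
Since $U_T=Y_T$, we have $\sigma\le T$. We claim that
\begin{equation}\label{claim}
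dN^Y\le dR^k\quad\text{on }]r,\sigma].
\end{equation}
Let $I$ and $I'$ be the positive and negative variations of
$\int_0^\cdot1_{]r,\sigma]}\,d(N^Y-R^k)$. We must show that $I=0$. Put
$J=(I\wedge\frac1k)-I'$. This process vanishes on $[0,r]$, is constant
after $\sigma$, and satisfies
\begin{equation}\label{J}
dJ\le dN^Y-dR^k\ \text{ on }]r,\sigma],\qquad
J_s-J_t\le1/k\ \text{ for }t\le s .
\end{equation}

\noindent\textit{1. The perturbation.} Let $\rho$ be a stopping time such
that $r\le\rho\le\sigma$ and $J$ is bounded on $[0,\rho]$. Define
\[
M_t=\E\big[e^{-2kJ_\rho}\,\big|\,\F_t\big],\qquad
X=1_{[r,\rho[}\Big(-\frac1{2k}\ln M-J\Big).
\]
The martingale $M$ is continuous and bounded away from $0$, so $X\in\cS$.
The expression in parentheses vanishes at $\rho$, so it equals $X$ on the
closed interval $[r,\rho]$. By It\^o's formula,
\begin{equation}\label{ito}
Z^X=-\frac{Z^M}{2kM}\quad\text{and}\quad dV^X=k|Z^X|^2dt-dJ
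\qquad\text{on }]r,\rho].
\end{equation}
The second inequality in (\ref{J}) gives $M_t\ge e^{-2k(J_t+1/k)}$ on
$[r,\rho[$, that is, $X\le1/k$. Since $U-Y\ge1/k$ on $[r,\sigma[$, the
process $W=Y+X^+$ satisfies $Y\le W\le U$.

The set $\{W_->Y_-\}=\{X_->0\}$ is contained in $]r,\rho]$, where
$2C\le k$ $dt$-a.e. On this set, Lemma \ref{modulus} applied to $X^+$,
followed by (F.2), (\ref{ito}) and (\ref{J}), gives
\begin{align*}
dN^W&\ge dN^Y+dV^{X^+}-k|Z^{X^+}|^2dt-dR^k\\
&\ge dN^Y-dJ-dR^k\ \ge\ 0 .
\end{align*}
By Corollary \ref{paste}, $W$ is a subsolution. Since $Y$ is the greatest
one, $X\le0$. In other words,
\begin{equation}\label{sub}
e^{-2kJ_t}\le\E\big[e^{-2kJ_\rho}\,\big|\,\F_t\big]
\quad\text{on }\{r\le t<\rho\}.
\end{equation}

\noindent\textit{2. Proof of the claim.} Let $(\rho_j)$ be a localizing
sequence such that $\rho_j\ge r$ and $J$ is bounded on $[0,\rho_j]$. For
$s\in[r,T]$, apply (\ref{sub}) with $\rho=\rho_j\wedge\sigma\wedge s$. We
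find that $e^{-2kJ}$, stopped at $\rho_j$, is a submartingale on $[r,T]$.
It has finite variation, so it is nondecreasing by (F.1). Hence $dJ\le0$,
that is, $d(I\wedge\frac1k)\le dI'$. But also $d(I\wedge\frac1k)\le dI$,
and $dI\perp dI'$. Therefore $I\wedge\frac1k=0$, which proves
(\ref{claim}).

\medskip\noindent\textit{3. Conclusion.} Fix $\omega$ such that
(\ref{claim}) holds for all $k$ and $r$, and $R^k_T\to0$. Let
$k>2\sup_tC_t$. If $U_{t-}-Y_{t-}>1/k$, then $U-Y>1/k$ on $[r,t[$ for some
rational $r<t$, and then $t\in\,]r,\sigma]$. So the set
$\{U_--Y_->1/k\}$ is covered by countably many intervals on which
(\ref{claim}) holds, and the positive variation of $N^Y$ gives it a mass
at most $R^k_T$. As $k\to\infty$, these sets increase to $\{Y_-<U_-\}$.
Thus $dN^Y\le0$ on $\{Y_-<U_-\}$.
\end{proof}

\section{Comparison theorem for maximal solutions}

Because the maximal solution is the greatest subsolution, a comparison
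theorem like that of \cite[Section 5]{EHO} follows in a few lines. Assume
(A.1)--(A.4), with $f,g,h$ truncated as in Section \ref{assumptions}, and
let $(Y,Z,K^+,K^-)$ be the maximal solution of (\ref{eq}). Let
$(Y',Z',K'^+,K'^-)$ be a solution for other data
$(\xi',f',g',h',A,L',U')$.

\begin{theorem}
Suppose that $Y'\le U$ and $L'\le Y$ on $[0,T]$, and that $f'\le f$,
$g'\le g$ and $h'\le h$ along $(Y',Z')$. Then $Y'\le Y$, and
\[
1_{\{L'_-=L_-\}}dK^+\le dK'^+,\qquad 1_{\{U'_-=U_-\}}dK'^-\le dK^- .
\]
\end{theorem}

\begin{proof}
Computing $N^{Y'}$ with $f,g,h$, we have $dN^{Y'}\ge dK'^--dK'^+$. Let
$W=Y\vee Y'$. On $\{W_->Y_-\}$ we have $W_-=Y'_->L'_-$, so Lemma
\ref{contact} gives $dN^W\ge dN^{Y'}\ge0$. By Corollary \ref{paste}, $W$
is a subsolution, hence $Y'\le Y$. Lemma \ref{contact} now gives
\[
dK^++dK'^-\le dK^-+dK'^+\quad\text{on }\{Y'_-=Y_-\}.
\]
The measures $1_{\{L'_-=L_-\}}dK^+$ and $1_{\{U'_-=U_-\}}dK'^-$ are carried
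by this set. The first is singular to $dK^-$ and the second to $dK'^+$,
which gives both inequalities.
\end{proof}

\section{Appendix: Monotone limit theorem}

This section uses nothing about the GRBSDE.

\begin{theorem}\label{limit}
Let $(X^n)$ be a nondecreasing sequence in $\cS$ and let $c\in\cD$ be such
that, for all $n$,
\[
|X^n|\le c\qquad\text{and}\qquad dV^{X^n}\ge-c\,|Z^{X^n}|^2dt .
\]
Then there is $X\in\cS$, unique on $[0,T[$, such that, a.s.,
$X^n_{t-}\uparrow X_{t-}$ for all $t\in\,]0,T]$. If $X$ has finite
variation, it is nondecreasing on $[0,T[$.
\end{theorem}

We first treat the case of bounded submartingales.

\begin{lemma}\label{submart}
Let $(Q^n)$ be a nondecreasing, uniformly bounded sequence of \textit{rcll}
submartingales. There is a bounded \textit{rcll} submartingale $Q\ge Q^1$
such that, a.s., $Q^n_{t-}\uparrow Q_{t-}$ for all $t\in\,]0,T]$.
\end{lemma}

\begin{proof}
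The process $\widetilde Q=\sup_nQ^n$ is a bounded submartingale. By Doob's
regularization theorem, it has a.s.\ left and right limits along the
rationals. Its right limits, completed by $Q_T=\widetilde Q_T$, form an
\textit{rcll} submartingale $Q\ge Q^n$. Moreover $Q_{t-}$ is the limit of
$\widetilde Q_q$ as $q\uparrow t$ along the rationals.

Let $\widehat Q_t=\sup_nQ^n_{t-}$, so that $\widehat Q\le Q_-$. For the
reverse inequality, let $\tau$ be a stopping time with values in $]0,T]$,
and let $M_t=\E[\widehat Q_\tau|\F_t]$. Each $Q^n$ is the sum of a
continuous martingale and a nondecreasing process. Hence, for rational $q$,
\[
Q^n_q\le\E[Q^n_{\tau-}|\F_q]\le M_q\quad\text{on }\{q<\tau\}.
\]
Let $n\to\infty$, then $q\uparrow\tau$. Since $M$ is continuous, we get
$Q_{\tau-}\le M_\tau=\widehat Q_\tau$. So the optional processes $Q_-$ and
$\widehat Q$ agree at every such $\tau$. By the section theorem they are
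indistinguishable on $]0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
For an integer $k>c_0$, let $\tau_k=\inf\{t:c_t>k\}\wedge T$. Then
$\tau_k>0$, and a.s.\ $\tau_k=T$ for large $k$. Fix $k$ and stop $X^n$ just
before $\tau_k$:
\[
W^n=X^n1_{[0,\tau_k[}+X^n_{\tau_k-}1_{[\tau_k,T]}.
\]
We have $|W^n|\le k$. Since the martingale part of $X^n$ is continuous,
$dV^{W^n}=1_{]0,\tau_k[}dV^{X^n}$ and $Z^{W^n}=1_{]0,\tau_k]}Z^{X^n}$. Thus
$I^n=V^{W^n}+k\int_0^\cdot|Z^{W^n}_s|^2ds$ is nondecreasing, and
\[
Q^n:=e^{2kW^n}=e^{2k(W^n_0+I^n)}
\exp\Big(2k\int_0^\cdot Z^{W^n}_sdB_s-2k^2\int_0^\cdot|Z^{W^n}_s|^2ds\Big)
\]
is the product of a positive nondecreasing process and a positive
continuous local martingale. It is therefore a local submartingale and,
being bounded, a submartingale.

Let $Q\ge e^{-2k^2}$ be given by Lemma \ref{submart}, and set
$X^{(k)}=\frac1{2k}\ln Q\in\cS$. Then $X^n_-\uparrow X^{(k)}_-$ on
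$]0,\tau_k]$. An \textit{rcll} process is determined on $[0,\tau_k[$ by its
left limits on $]0,\tau_k]$. So $X^{(k)}$ and $X^{(k+1)}$ agree on
$[0,\tau_k[$, and so do their decompositions (F.1). As $\tau_k=T$ for large
$k$, they paste together into a process $X\in\cS$, with $X_T=X_{T-}$, which
has the required left limits. Uniqueness on $[0,T[$ is clear.

If $X$ has finite variation, so has $Q=e^{2kX}$ on $[0,\tau_k[$. By (F.1)
the martingale part of $Q$ vanishes there, and $Q$ is nondecreasing on
$[0,\tau_k[$. Hence $X$ is nondecreasing on $[0,T[$.
\end{proof}

\end{document}
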